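# Sharp optimized transmission conditions of arbitrary order for complex diffusion on general decompositions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Optimized transmission conditions for Schwarz methods are usually derived by Fourier analysis, for straight interfaces and operators of order at most two. We solve the underlying min-max problem asymptotically for complex diffusion in any dimension, for conditions of any order, and for any number of subdomains separated by disjoint smooth interfaces, which may be curved. The best convergence factor and the best parameters are explicit in terms of the overlap and of a Steklov eigenvalue of the decomposition. Optimality is proved against all positive conditions of the given order, including those that change from one interface to the next. For equal strips we correct the known constant and prove that the result is uniform in the number of subdomains. For strips we also solve the problem with complex parameters.

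## 1. Introduction

Complex diffusion problems of the form
$$\Delta u-\sigma u=f\ \text{ in }\Omega,\qquad \sigma=\eta-\mathrm i\varepsilon,\quad \eta\ge0,\ \varepsilon\in\mathbb R,\tag{1.1}$$
include the Laplace equation, the screened Laplace equation and the magnetotelluric approximation of Maxwell's equations. Optimized Schwarz methods solve them by exchanging Robin or higher order data between subdomains, with parameters chosen to minimize the spectral radius $\rho$ of the iteration.

For two subdomains this min-max problem has been studied in detail, see [1, 5], and [2] for complex Robin parameters, [8] for circular interfaces and [17] for bounded domains. For two subdomains of general shape, Lui [14] bounded the convergence factor of nonoverlapping methods by means of Poincaré–Steklov operators, and Loisel and Szyld [13] proved geometric convergence of overlapping methods. In [7], parameters for general interfaces are computed numerically by probing.

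The closest work is that of Dolean, Gander and Kyriakis [3, 4]. For $J$ strips of equal width and overlap $\delta$, they found $1-\rho$ to be of order $\delta^{1/3}$ and $\delta^{1/5}$ for one-sided and two-sided Robin conditions, and of order $\delta^{1/5}$ and $\delta^{1/9}$ for Ventcell conditions, with an explicit constant $K_J$. Their derivation relies on an equioscillation pattern observed numerically, and the formula for $K_J$ is inferred from small values of $J$. The form of the optimum when all parameters are free is conjectured in [3].

Our main result, Theorem 3.7, is that the best conditions of order $r$ satisfy
$$1-\rho\ \sim\ \big(16^r\,\mathcal K\,\delta\big)^{1/(2\nu r+1)},\qquad\delta\to0.\tag{1.2}$$
Here $\nu=1$ for one-sided and $\nu=2$ for two-sided conditions, $r=1$ is the Robin case and $r=2$ the Ventcell case. If all interfaces use the same conditions, then $2\mathcal K$ is the smallest real part of an eigenvalue of the Steklov–Poincaré operator. Otherwise $\mathcal K$ is a maximum of such numbers over one weight per interface. The subdomains may have different sizes and curved boundaries, and no equioscillation is assumed. The four formulas of [4] are the cases $r\le2$ for equal strips.

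In Section 4 we return to strips. We show that $K_J$ needs an absolute value that is missing in [4], and that (1.2) holds uniformly in $J$. We also show that using the same parameters on all interfaces, which is optimal for $\varepsilon=0$, can lose an arbitrarily large factor when $\varepsilon\ne0$.

We borrow from [4] the strategy of balancing a two subdomain high frequency factor against a global low frequency factor. Geometrically spaced parameters are familiar from ADI methods [16], and Gander and Golub [6] used sequences of parameters to weaken the mesh dependence of a nonoverlapping Schwarz method. The main difficulty here is that on curved interfaces the frequencies are coupled and the iteration is not normal, so approximate eigenfunctions give no lower bound on $\rho$. We obtain one from Matsaev's theorem on triangular truncation. Cross points and corners are not treated.

## 2. Optimized Schwarz methods for general decompositions

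Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a bounded Lipschitz domain, with homogeneous Dirichlet conditions on $\partial\Omega$. Let $\Gamma$ be a finite union of interfaces $\Gamma_\ell$ with disjoint collars $(-2t_0,2t_0)\times\Gamma_\ell\subset\Omega$. Each interface is of one of two types:

* a closed connected $C^\infty$ hypersurface, the collar coordinate $x$ being the signed distance;
* a flat cut, whose collar is a straight cylinder with Lipschitz cross section and with lateral boundary in $\partial\Omega$.

We assume that the components of $\Omega\setminus\Gamma$ can be given two colours so that each interface separates different colours. This holds for strips and for any family of closed hypersurfaces. If $\sigma=0$, we also assume that each component meets $\partial\Omega$ in a set of positive surface measure.

Let $\omega_i$ be the union of the components of colour $i\in\{1,2\}$, and let $i'$ be the other colour. Let $\omega_i(t)$ be obtained by moving all interfaces a distance $t$ out of $\omega_i$. The overlapping subdomains are the components of $\Omega_i:=\omega_i(\delta/2)$. Functions on moved interfaces are identified with functions on $\Gamma$ through the collars.

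Let $A:=-\Delta_\Gamma$, with Dirichlet conditions on flat cuts. A *mode* of frequency $k$ is an eigenfunction of $A$ on one interface with eigenvalue $k^2$. A *symbol of order $r$* is a quotient $P=a/b$ of real polynomials that are positive on $[0,\infty)$, with
$$\deg a\le r/2,\qquad \deg b\le (r-1)/2 .$$
Thus $P(k^2)=p$ for $r=1$ and $P(k^2)=p+qk^2$ for $r=2$. We choose a symbol $P_{i,\ell}$ for each side of each interface, and write $P_i$ for the operator equal to $P_{i,\ell}(A)$ on $\Gamma_\ell$. The parallel Schwarz method is
$$\begin{aligned}\Delta u_i^n-\sigma u_i^n&=f&&\text{in }\Omega_i,\\ (\partial_{n_i}+P_i)u_i^n&=(\partial_{n_i}+P_i)u_{i'}^{n-1}&&\text{on }\partial\Omega_i\cap\Omega .\end{aligned}\tag{2.1}$$
Multiplication by $b(A)$ turns the transmission condition into a differential one. The conditions are *one-sided* ($\nu=1$) if $P_{1,\ell}=P_{2,\ell}$ for all $\ell$. *Two-sided* ($\nu=2$) means that this is not required. They are *common* if the unordered pair $\{P_{1,\ell},P_{2,\ell}\}$ does not depend on $\ell$.

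Fix $\kappa>0$ and put $D:=\max(A^{1/2},\kappa)$. Let $H^s$ be the scale of spaces with norms $\|\varphi\|_s=\|D^s\varphi\|_{L^2(\Gamma)}$. Changing $\kappa$ gives equivalent norms. Unless stated otherwise, operators act on the trace space $H^{1/2}$, and $\|\cdot\|$ is its norm. Constants $c,C>0$ never depend on $\delta$ or on the symbols being optimized.

Let $\Lambda_i(t)$ be the Dirichlet-to-Neumann map of $\omega_i(t)$ for the equation $\Delta u=\sigma u$.

**Lemma 2.1 (Dirichlet-to-Neumann maps).** *For $s\ge1/2$, the operator $B_i:=\Lambda_i(0)-D$ is bounded on $H^s$, and*
$$\|\Lambda_i(t)-\Lambda_i(0)\|_{H^s\to H^{s-1}}\le C_s|t|\qquad\text{for }|t|\le t_0/2 .$$

*Proof.* Let $X(t)$ map the Dirichlet data at $x=t$ to the trace of the solution at $x=-t_0$. Stretch the layer $-t_0<x<t$ onto $-t_0<x<0$. This gives a problem on $\omega_i$ whose coefficients depend smoothly on $t$, so by the Lax–Milgram lemma $X(t)$ is bounded on $H^{1/2}$ and Lipschitz in $t$. Solving in the layer alone gives $\Lambda_i(t)=\Lambda'(t)+\Lambda''(t)X(t)$, where $\Lambda'$ and $\Lambda''$ map data at $x=t$ and at $x=-t_0$ to the normal derivative at $x=t$.

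On a flat cut, with $\lambda=(A+\sigma)^{1/2}$, we have $\Lambda'=\lambda\coth\lambda(t+t_0)$ and $\Lambda''=-\lambda/\sinh\lambda(t+t_0)$, and the claims follow.

For a closed interface, the layer is a smooth compact manifold with boundary. Elliptic regularity for the stretched problem and its $t$-derivative shows that $\Lambda'(t):H^s\to H^{s-1}$ and $\Lambda''(t):H^{1/2}\to H^s$ are bounded and Lipschitz in $t$. Finally, $\Lambda'(0)$ and $D$ are classical pseudodifferential operators of order one with the same principal symbol [15, Ch. 7, §11]. Their difference is therefore bounded on $H^s$. ∎

By Green's formula, $\langle\Lambda_i(0)\varphi,\varphi\rangle=\int_{\omega_i}(|\nabla u|^2+\sigma|u|^2)$. This number has modulus at least $c\|\varphi\|^2$ and lies in a fixed quadrant bounded by the positive real axis. After a rotation by $\pm\pi/4$, the operator $P_i+\Lambda_i(0)$ is thus coercive, with a constant independent of $P_i$. By Lemma 2.1 the same holds for $P_i+\Lambda_i(\delta/2)$ if $\delta\le\delta_0$, which we assume from now on. Hence (2.1) is well posed, and
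$$F_i:=I-\big(P_i+\Lambda_i(\tfrac\delta2)\big)^{-1}\big(\Lambda_i(\tfrac\delta2)+\Lambda_{i'}(-\tfrac\delta2)\big)\quad\text{satisfies}\quad\|F_i\|\le C .$$

Let $E_i$ map the trace at $x=\delta/2$ of a homogeneous solution in $\Omega_i$ to its trace at $x=-\delta/2$. The traces of the errors in (2.1) satisfy $\varphi_i^n=F_iE_{i'}\varphi_{i'}^{n-1}$. The substructured iteration is therefore
$$T=\begin{pmatrix}0&F_1E_2\\F_2E_1&0\end{pmatrix},\qquad \rho(T)^2=\rho(M),\qquad M:=F_2E_1F_1E_2 .$$
We want to minimize $\rho(T)$ over all symbols of a given order.

The geometry enters through the Steklov–Poincaré operator
$$S:=\Lambda_1(0)+\Lambda_2(0)=2D+B,\qquad B:=B_1+B_2 .$$
Poincaré's inequality in $\Omega$ gives $\operatorname{Re}\langle S\varphi,\varphi\rangle\ge c\|\varphi\|^2$. A *weight* is multiplication by a constant on each interface. For positive weights $W$ we define
$$K(W):=\tfrac12\min\operatorname{Re}\operatorname{spec}(WS),\qquad K:=K(I),\qquad \widehat K:=\sup_{0<W_\ell\le1}K(W).\tag{2.2}$$
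The operator $WS$ is a bounded perturbation of $2WD$, so it has finitely many eigenvalues in each half plane $\operatorname{Re}\zeta\le C$. The next lemma shows that it has at least one.

**Lemma 2.2 (The constants).** *For every weight $V\ge0$, $V\ne0$, the problem $S\varphi=\zeta V\varphi$ has an eigenvalue. Moreover $0<K\le\widehat K<\infty$, and the supremum in (2.2) is attained. If $\varepsilon=0$ or $\Gamma$ is connected, then $\widehat K=K$.*

*Proof.* We use Keldysh's theorem [10, Theorem V.8.1]: an injective operator $Y_0(I+Y_1)$, with $Y_0$ self-adjoint in some Schatten class and $Y_1$ compact, has a complete system of root vectors.

Consider $Y=V^{1/2}S^{-1}V^{1/2}$ on the interfaces where $V_\ell>0$. It is injective, by coercivity of $S$. Since $S^{-1}=(2D)^{-1}(I-BS^{-1})$, it has the required form with $Y_0=V(2D)^{-1}$. So $Y$ has a nonzero eigenvalue, whose reciprocal is an eigenvalue $\zeta$. Coercivity gives $\operatorname{Re}\zeta>0$.

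Take a maximizing sequence $W^j$. Along a subsequence, $V^j:=(\min_\ell W^j_\ell)(W^j)^{-1}$ converges to some $V\ne0$. Nonzero eigenvalues of the compact operator $S^{-1}V$ persist under small perturbations. Hence $K(W^j)\le C\min_\ell W_\ell^j$. Thus $\widehat K<\infty$, and a subsequence of $W^j$ has a positive limit $W$. Persistence again gives $K(W)\ge\widehat K$.

If $\varepsilon=0$, then $2K(W)=\min\langle S\varphi,\varphi\rangle/\langle W^{-1}\varphi,\varphi\rangle$ is nondecreasing in $W$. If $\Gamma$ is connected, then $K(W)=WK$. ∎

## 3. Optimized transmission conditions of arbitrary order

### 3.1. High frequency approximation of $T$ and $\rho$

We compare $M$ with the operator given by the usual half space analysis,
$$\hat M:=\hat F_2\hat E\hat F_1\hat E,\qquad \hat F_i:=(P_i-D)(P_i+D)^{-1},\qquad \hat E:=e^{-\delta D}.$$
These are self-adjoint contractions, diagonal in the modes. We write $\|\cdot\|_{\mathfrak S_q}$ for the Schatten norm. By Weyl's law, $D^{-1}\in\mathfrak S_q$ for $q>d-1$.

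**Lemma 3.1 (High frequency approximation of $M$).** *We have*
$$M-\hat M=-(P_1+D)^{-1}G_1-(P_2+D)^{-1}G_2+\mathcal R,\tag{3.1}$$
*with $\|G_i\|\le C$ and $\|\mathcal R\|\le C\delta$. For $q>d-1$, we have $\|M-\hat M\|_{\mathfrak S_q}\le C_q$. If $\delta\to0$ and $\inf P_1,\inf P_2\to\infty$, then $G_i^*\to B^*$ strongly.*

*Proof.* The definition of $F_i$ gives
$$(P_i+D)(F_i-I)=-2D-\big(\Lambda_i(\tfrac\delta2)-D\big)F_i-\big(\Lambda_{i'}(-\tfrac\delta2)-D\big).$$
Since $(P_i+D)^{-1}:H^{-1/2}\to H^{1/2}$ has norm at most one, Lemma 2.1 yields
$$F_i=\hat F_i-(P_i+D)^{-1}(B_{i'}+B_iF_i)+O(\delta).\tag{3.2}$$

Next, let $v(t)$ be the trace at $x=\delta/2-t$ of the homogeneous solution in $\Omega_i$ with data $\varphi$. Then $v(\delta)=E_i\varphi$, the function $v$ is smooth for $t>0$, and
$$v'=-(D+B_i+Y(t))v,\qquad Y(t):=\Lambda_i(\tfrac\delta2-t)-\Lambda_i(0).$$
For $s\in\{\frac12,1,\frac32\}$, Lemma 2.1 gives, after decreasing $\delta_0$,
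$$\tfrac{d}{dt}\|v\|_s^2+\|v\|_{s+1/2}^2\le C\|v\|_s^2 .$$
In particular $\|E_i\|\le C$ and $\int_0^\delta\|v\|_1^2\,dt\le C\|\varphi\|^2$. So there is $t_1\in(0,\delta/2)$ with $\|v(t_1)\|_1^2\le C\|\varphi\|^2/\delta$. In the same way there is $t_2\in(\delta/2,\delta)$ with $\|v(t_2)\|_{3/2}^2\le C\|v(t_1)\|_1^2/\delta$. Hence $\|DE_i\|\le C/\delta$ and $\|E_i\|_{\mathfrak S_q}\le C/\delta$. The same bounds hold for $\hat E$.

Duhamel's formula reads
$$(E_i-\hat E)\varphi=-\int_0^\delta e^{-(\delta-t)D}(B_i+Y(t))v(t)\,dt .$$
Take the $H^{1/2}$ product with $\psi$, and use $\|Yv\|_0\le C\delta\|v\|_1$ and $\int_0^\infty\|e^{-tD}\psi\|_1^2\,dt=\|\psi\|^2/2$. The Cauchy–Schwarz inequality gives $\|E_i-\hat E\|\le C\delta$.

Now write
$$M-\hat M=(F_2-\hat F_2)E_1F_1E_2+\hat F_2(E_1-\hat E)F_1E_2+\hat F_2\hat E(F_1-\hat F_1)E_2+\hat F_2\hat E\hat F_1(E_2-\hat E).$$
Inserting (3.2) gives (3.1) with
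$$G_1=\hat F_2\hat E(B_2+B_1F_1)E_2,\qquad G_2=(B_1+B_2F_2)E_1F_1E_2 .$$
Each term of $\mathcal R$ contains a factor $O(\delta)$ and a factor $E_2$ or $\hat E$, so $\|\mathcal R\|_{\mathfrak S_q}\le C$. Together with $(P_i+D)^{-1}\le D^{-1}$, this proves the Schatten bound.

In the stated limit, $F_i-\hat F_i$ and $E_i-\hat E$ tend to zero in norm, and the self-adjoint operators $\hat F_i$ and $\hat E$ tend strongly to $I$. This proves the last claim. ∎

The next lemma converts the Schatten bound into a lower bound on $\rho$. Its proof is a classical argument, see Kahan [12] for $q=2$ and Gil' [9] for related inequalities. We denote singular values by $s_1\ge s_2\ge\cdots$.

**Lemma 3.2.** *Let $M$ and $\hat M$ be compact operators on a separable Hilbert space, with $\hat M$ self-adjoint, and let $1<q<\infty$. Then*
$$s_j(\hat M)\le\rho(M)+C_q\,j^{-1/q}\,\|M-\hat M\|_{\mathfrak S_q}\qquad\text{for all }j\ge1 .$$

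*Proof.* Matsaev's theorem [11, Ch. III] states that taking the strictly upper triangular part of a matrix is bounded in $\mathfrak S_q$, uniformly in the size of the matrix.

In finite dimension, write $M=Z+N$ in a Schur basis, with $Z$ diagonal and $N$ strictly upper triangular. Put $X=M-\hat M$. Then $N$ is the strictly upper triangular part of $M-M^*=X-X^*$, so $\|N\|_{\mathfrak S_q}\le C_q\|X\|_{\mathfrak S_q}$. From $\hat M=Z+N-X$ we get
$$s_j(\hat M)\le\|Z\|+s_j(N-X)\le\rho(M)+j^{-1/q}\|N-X\|_{\mathfrak S_q}.$$

In general, compress both operators to an increasing sequence of finite dimensional subspaces with dense union. The compressions converge in norm, and the spectral radius is upper semicontinuous. ∎

The *roots* of a symbol $P=a/b$ of order $r$ are the at most $r$ zeros $z_j$ of $a(z^2)-zb(z^2)$. They satisfy
$$\hat F(k):=\frac{P(k^2)-k}{P(k^2)+k}=\prod_j\frac{z_j-k}{z_j+k},\qquad \frac1{P(0)}=\sum_j\frac1{z_j}.\tag{3.3}$$
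Conversely, any $r$ positive numbers are the roots of a symbol of order $r$, defined by
$$a(k^2)+k\,b(k^2)=\prod_{j}(z_j+k).\tag{3.4}$$

For $\operatorname{Re}z>0$ and $k>0$, put
$$\psi_z(k):=-\log\Big|\frac{z-k}{\bar z+k}\Big|=\operatorname{artanh}\frac{2k\operatorname{Re}z}{k^2+|z|^2}\ \le\ 2\operatorname{artanh}\min\Big(\frac k{|z|},\frac{|z|}k\Big),\tag{3.5}$$
with equality for real $z$. For each interface we define
$$\Phi_\ell(k):=2\delta k+\sum_z\psi_z(k),\qquad w_\ell:=\frac1{P_{1,\ell}(0)}+\frac1{P_{2,\ell}(0)},$$
where the sum runs over the roots of $P_{1,\ell}$ and of $P_{2,\ell}$ with positive real part. The other roots give factors of modulus at least one in (3.3). So on a mode of $\Gamma_\ell$ with frequency $k\ge\kappa$ we have $|\hat M|\ge e^{-\Phi_\ell(k)}$, with equality if all roots have positive real part.

**Lemma 3.3 (High frequency constraint).** *For every $\theta>0$ there is $g_0>0$ with the following property. If $0<g\le g_0$ and $\rho(M)\le1-g$, then $\Phi_\ell(k)\ge(1-3\theta)g$ for all $\ell$ and all real $k\ge g^{-3/2}$.*

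*Proof.* By Weyl's law, $\Gamma_\ell$ has $j\ge c_\theta k^{d-1}$ modes with frequency in $[k,(1+\theta)k]$. Apply Lemmas 3.1 and 3.2 with $q=4(d-1)/3$. On one of these modes, of frequency $k'$, we get
$$|\hat M|\le s_j(\hat M)\le1-g+C_\theta k^{-3/4}\le1-(1-\theta)g,$$
because $k^{-3/4}\le g^{9/8}$. Hence $\Phi_\ell(k')\ge(1-\theta)g$.

The function $e^{-2\delta y}\prod_z(z-y)/(\bar z+y)$ maps the half plane $\operatorname{Re}y>0$ into the unit disc. The hyperbolic distance from $0$ to its value at $k$ is $-\log\tanh(\Phi_\ell(k)/2)$. The distance from $k$ to $k'$ in the half plane is $\log(k'/k)$. By the Schwarz–Pick lemma,
$$\tfrac12\Phi_\ell(k)\ge\tanh\tfrac12\Phi_\ell(k)\ge(1+\theta)^{-1}\tanh\tfrac12\Phi_\ell(k'),$$
and the claim follows for small $g$. ∎

### 3.2. Location of the roots

We now show that this constraint forces every root to be large. The next lemma takes the place of equioscillation. Let $\mathbb D$ be the closed disc with diameter $[0,1]$.

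**Lemma 3.4 (Roots).** *For each $m\ge1$ there are $c,C>0$ with the following property. Let $0<\mu\le c$ and $\tau>0$, and let $z_1,\dots,z_{m'}$, $m'\le m$, have positive real part. Suppose that*
$$\Psi(k):=\tau k+\sum_j\psi_{z_j}(k)\ge4\mu\qquad\text{for all }k\ge c\mu^{2m-1}/\tau .$$
*Then $m'=m$, and with $Z:=2\mu^{2m}/\tau$,*
$$Z\sum_j\frac1{|z_j|}\le1+C\mu,\qquad \operatorname{dist}\Big(Z\sum_j\frac1{z_j},\ \mathbb D\Big)\le C\mu .$$

*Proof.* Order the moduli $a_j=|z_j|$ decreasingly, and put
$$U_j:=\frac\tau2+\sum_{1\le l\le j}\frac1{a_l},\qquad Y_j:=\sum_{l>j}a_l .$$
We claim that if the hypothesis applies at $k=\mu/U_j$, then
$$U_jY_j\ge\mu^2(1-2\mu^2).\tag{3.6}$$
This is clear if $Y_j\ge\mu k$. Otherwise the ratios $k/a_l$ for $l\le j$ and $a_l/k$ for $l>j$ are all at most $\mu$. Then (3.5) and $\operatorname{artanh}y\le y/(1-y^2)$ give
$$4\mu(1-\mu^2)\le2kU_j+2Y_j/k=2\mu+2U_jY_j/\mu,$$
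which is (3.6).

By (3.6) we have $m'>j$. Since $a_{j+1}\ge Y_j/m$, we also have $U_{j+1}\le2m\mu^{-2}U_j$. By induction, $U_j\le(2m)^j\mu^{-2j}\tau/2$, and for small $c$ the hypothesis applies at $\mu/U_j$ for all $j\le m-1$. So $m'=m$.

Suppose first that $a_{j+1}>\mu a_j$ for some $1\le j<m$. For this $j$ we have the better bound $U_{j+1}\le(1+1/\mu)U_j$. Hence $ZU_m\le C\mu$, and both claims follow.

Otherwise $Y_j\le a_{j+1}/(1-\mu)$ for all $j$, and (3.6) gives $U_{j+1}\le(1+C\mu)\mu^{-2}U_j$. Thus
$$ZU_m\le1+C\mu,\qquad ZU_{m-1}\le(1+C\mu)\mu^2 .$$
At $k=\mu/U_{m-1}$ the hypothesis gives $\psi_{z_m}(k)\ge4\mu-2\mu/(1-\mu^2)$. Since $\tanh\psi_{z_m}(k)\le2\operatorname{Re}z_m/k$, we obtain $\operatorname{Re}z_m\ge(1-C\mu)Z$. Inversion maps the half plane $\operatorname{Re}z\ge1$ into $\mathbb D$, and the second claim follows. ∎

### 3.3. Low frequency approximation of $\rho$

**Lemma 3.5.** *Let all roots of a symbol $P$ have positive real part. Then $P(k^2)$ is nondecreasing in $k\ge0$. For bounded $k$, we have $P(k^2)/P(0)\to1$ as $\min|z_j|\to\infty$.*

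*Proof.* The roots are symmetric under conjugation, so $\hat F$ maps the right half plane into the unit disc. Hence $h(z):=z/P(z^2)=(1-\hat F)/(1+\hat F)$ maps this half plane into itself, and it is positive on the positive axis. By the Schwarz–Pick lemma, $h(k)/k$ is nonincreasing.

For $k<\min|z_j|$ we have $\hat F(k)>0$, and so $h(k)=\tanh\frac12\sum_j\psi_{z_j}(k)$. By (3.5) and (3.3), this is $(1+o(1))k\sum_j\operatorname{Re}(1/z_j)=(1+o(1))k/P(0)$. ∎

For such symbols with $P(0)>\kappa$, the value of $\hat F_i$ on a mode with $k<\kappa$ lies between $0$ and $\hat F_i(\kappa)$. Therefore
$$\|\hat M\|\le\sup_{\ell,\ k\ge\kappa}e^{-\Phi_\ell(k)}.\tag{3.7}$$

**Lemma 3.6 (Low frequency limit).** *Consider a sequence $\delta\to0$, with symbols whose roots all have positive real part and tend to infinity in modulus. Let $g\to0$ be positive numbers such that*
$$\delta/g\to0,\qquad g/w_\ell\to V_\ell\in[0,\infty),\qquad\|\hat M\|\le1-g .$$

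1. *If $S\varphi=\zeta V\varphi$ has an eigenvalue with $\operatorname{Re}\zeta<1$, then $\rho(M)>1-g$ for small $\delta$.*
2. *If it has none and all $V_\ell>0$, then for each $\theta\in(0,1)$ and small $\delta$, we have $\|M^n\|\le C_\theta(1-(1-\theta)g)^n$ for all $n$.*

*Proof.* Fix $\theta$ and let $\mathcal U:=\{z:|z|\ge1-(1-\theta)g\}$. For $z\in\mathcal U$ we factor
$$z-M=(z-\hat M)(I-Q_\delta(z)),\qquad Q_\delta(z):=(z-\hat M)^{-1}(M-\hat M).$$
We claim that if $z=z(\delta)\in\mathcal U$ and $(1-z)/g\to\zeta\in\mathbb C$, then
$$Q_\delta(z)\to Q(\zeta):=-(2D-\zeta V)^{-1}B\quad\text{in norm}.\tag{3.8}$$

Put $N_i:=(z-\hat M)^{-1}(P_i+D)^{-1}$. By (3.1), $Q_\delta=-N_1G_1-N_2G_2+O(\delta/g)$. On every mode,
$$|z-\hat M|\ge\theta(1-|\hat M|)\ge\theta(1-|\hat F_i|)=\frac{2\theta\min(P_i,D)}{P_i+D},$$
so $|N_i|\le1/(2\theta\min(P_i,D))$. By Lemma 3.5, $P_i\ge\min_\ell P_{i,\ell}(0)\to\infty$. Hence the part of $N_iG_i$ with values in frequencies above $R$ has norm at most $C/R$ for small $\delta$. The same holds for $Q(\zeta)$.

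On a fixed mode of $\Gamma_\ell$, Lemma 3.5 and $\delta=o(w_\ell)$ give
$$\hat M=1-2Dw_\ell(1+o(1)),\qquad (P_1+D)^{-1}+(P_2+D)^{-1}=w_\ell(1+o(1)).$$
Thus $N_1+N_2\to(2D-\zeta V_\ell)^{-1}$, and the bound on $N_i$ shows that this limit is finite. If $\Pi$ is the projection onto finitely many modes, then $\Pi G_i\to\Pi B$ in norm, because $G_i^*\to B^*$ strongly. This proves (3.8). If all $V_\ell>0$ and $|1-z|/g\to\infty$, the same argument gives $Q_\delta(z)\to0$.

The operator $Q(\zeta)$ is compact, and $I-Q(\zeta)=(2D-\zeta V)^{-1}(S-\zeta V)$. So $I-Q(\zeta)$ is invertible exactly when $\zeta$ is not an eigenvalue of $S\varphi=\zeta V\varphi$.

For part 1, surround the eigenvalue by a small closed disc in $\operatorname{Re}\zeta<1$ that contains no other eigenvalue. Choose $\theta$ so that $z=1-g\zeta\in\mathcal U$ on this disc. By (3.8), $Q_\delta\to Q$ uniformly there. Suppose that, along a subsequence, $I-Q_\delta$ is invertible on the whole disc. The inverses are uniformly bounded on the boundary circle, and hence inside by the maximum principle. Then $I-Q$ is invertible at the centre, a contradiction. So $M$ has spectrum in $\mathcal U$.

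For part 2, every finite limit $\zeta$ in (3.8) has $\operatorname{Re}\zeta\le1-\theta$. By compactness of $\mathbb C\cup\{\infty\}$, we get $\|(I-Q_\delta(z))^{-1}\|\le C$ on $\mathcal U$ for small $\delta$. Also $\|M-\hat M\|\le Cg$ by (3.1). Since $\hat M$ is self-adjoint, on the circle $\partial\mathcal U$ we have
$$\|(z-M)^{-1}-(z-\hat M)^{-1}\|\le Cg\,\|(z-\hat M)^{-1}\|^2\le\frac{Cg}{(g+|\operatorname{Im}z|)^2}.$$
The integral of the right-hand side over the circle is bounded. Cauchy's formula for $M^n-\hat M^n$ concludes the proof. ∎

### 3.4. Optimization for general decompositions

**Theorem 3.7 (Optimization for General Decompositions).** *Fix $r\ge1$ and $\nu\in\{1,2\}$, and let $m=\nu r$. For the optimization over common conditions, put $\mathcal K=K$ and $W=I$. For the optimization over all conditions, put $\mathcal K=\widehat K$ and let $W$ be a maximizer in (2.2). Define*
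$$\gamma:=(16^r\mathcal K\delta)^{1/(2m+1)},\qquad\mu:=\nu\gamma/4 .\tag{3.9}$$
*Then, as $\delta\to0$, the infimum over the $\nu$-sided conditions of order $r$ is*
$$\inf\rho(T)=1-\gamma\,(1+o(1)).$$
*It is attained asymptotically by the symbols (3.4) whose roots on $\Gamma_\ell$ are*
$$z_j=\frac{\mathcal K}2\,\mu^{2(j-m)-1}\quad(1\le j<m),\qquad z_m=\frac{\mathcal K}{2\mu W_\ell}.\tag{3.10}$$
*For $\nu=1$ both sides use all these roots. For $\nu=2$ they are split in any way into two groups of $r$, one for each side. With these symbols, for each $\theta\in(0,1)$ and small $\delta$,*
$$\|T^n\|\le C_\theta\big(1-(1-\theta)\gamma\big)^n\qquad\text{for all }n .$$

*Proof.* Put $\tau=\nu\delta$. Then (3.9) is equivalent to $\mu^{2m+1}=\mathcal K\tau/4$. On each interface we have $\Phi_\ell=(2/\nu)\Psi$, with $\Psi$ as in Lemma 3.4 and at most $m$ roots. For $\nu=1$, the roots shared by the two sides are counted once in $\Psi$.

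*Upper bound.* With $z_0:=2/\tau$, the roots (3.10) satisfy $z_{j+1}\ge\mu^2z_j$ for $0\le j<m$, and they are decreasing for small $\delta$. For $z_{j+1}\le k\le z_j$, and also for all $k\ge z_1$ when $j=0$, (3.5) gives
$$\Psi(k)\ge\frac{2k}{z_j}+\frac{2z_{j+1}}k\ge4\mu .\tag{3.11}$$
Choose $\kappa=\mathcal K/\min_\ell W_\ell$. For $\kappa\le k\le z_m$ we have $\Psi(k)\ge2\kappa/z_m\ge4\mu$. By (3.7), $\|\hat M\|\le1-g$ with $g:=1-e^{-2\gamma}$.

Moreover $w_\ell=(1+O(\gamma^2))\gamma W_\ell/\mathcal K$, so $V=2\mathcal KW^{-1}$ in Lemma 3.6. The eigenvalues of $S\varphi=\zeta V\varphi$ are those of $WS/(2\mathcal K)$, and they have real part at least $K(W)/\mathcal K=1$. Part 2 of Lemma 3.6 applies. Since $\|T^{2n+2}\|+\|T^{2n+3}\|\le C\|M^n\|$, the bound on $\|T^n\|$ follows after renaming $\theta$.

*Lower bound.* Suppose that for some $\xi>1$ and a sequence $\delta\to0$ there are symbols with $\rho(T)\le1-\xi^2\gamma$. We derive the contradiction $\rho(M)>1-2\gamma$.

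By Lemma 3.3, for small $\delta$,
$$\Phi_\ell(k)\ge2\xi\gamma\qquad\text{for }k\ge k_0:=\gamma^{-3/2}.\tag{3.12}$$
Since $\mu^{2m-1}/\tau\ge c\gamma^{-2}$, Lemma 3.4 applies with $\xi\mu$ in place of $\mu$. There are thus $m$ roots with positive real part, so there are no others, and
$$\min|z_j|\ge c/\gamma,\qquad w_\ell\le(1+o(1))\,\xi^{-2m}\gamma/\mathcal K .\tag{3.13}$$

We also need a lower bound on $w_\ell$. If $k_0w_\ell\le1/2$, then Lemma 3.5 gives
$$\Phi_\ell(k_0)=2\delta k_0+\sum_{i=1}^22\operatorname{artanh}\frac{k_0}{P_{i,\ell}(k_0^2)}\le2\delta k_0+3k_0w_\ell .$$
Since $\delta\le C\gamma^3$, (3.12) shows that in all cases $w_\ell\ge c\gamma^{5/2}$. In particular $\delta=o(w_\ell)$.

Let $\underline w:=\min_\ell w_\ell$. Pass to a subsequence along which $\underline w/\gamma$ and all the ratios $\underline w/w_\ell$ converge. We choose $g$ as follows.

* If $\lim\underline w/\gamma>0$, take $g=2\gamma$. By (3.13), the weight $W':=2\mathcal K\xi^{2m}V^{-1}$ has entries in $(0,1]$, and it is scalar for common conditions. So $K(W')\le\mathcal K$, and $S\varphi=\zeta V\varphi$ has an eigenvalue with $\operatorname{Re}\zeta\le\xi^{-2m}<1$.
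* If $\underline w/\gamma\to0$, put $V^0_\ell:=\lim\underline w/w_\ell$. By Lemma 2.2, $S\varphi=\zeta V^0\varphi$ has an eigenvalue $\zeta_0$. Take $g=2|\zeta_0|\,\underline w$. Then $V=2|\zeta_0|V^0$, and $S\varphi=\zeta V\varphi$ has an eigenvalue of modulus $1/2$.

In both cases $\delta=o(g)$, $g\le2\gamma$, and $w_\ell\ge g/R$ for some constant $R$. Choose $\kappa=2R$, which changes neither $\rho(M)$ nor $\Phi_\ell$. For $\kappa\le k\le k_0$, (3.5) and (3.13) give, for small $\delta$,
$$\Phi_\ell(k)\ge\frac{2kw_\ell}{1+k^2/\min|z_j|^2}\ge w_\ell\min\big(\kappa,\ c\gamma^{-1/2}\big)\ge2g .$$
Together with (3.12) and (3.7), this yields $\|\hat M\|\le1-g$. Part 1 of Lemma 3.6 now gives $\rho(M)>1-g\ge1-2\gamma$. ∎

The first cases of (3.9) are the following.

| order | one-sided | two-sided |
|---|---|---|
| $r=1$ (Robin) | $2^{4/3}(\mathcal K\delta)^{1/3}$ | $2^{4/5}(\mathcal K\delta)^{1/5}$ |
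| $r=2$ (Ventcell) | $2^{8/5}(\mathcal K\delta)^{1/5}$ | $2^{8/9}(\mathcal K\delta)^{1/9}$ |
| $r=3$ | $2^{12/7}(\mathcal K\delta)^{1/7}$ | $2^{12/13}(\mathcal K\delta)^{1/13}$ |

For $r=1$ the parameter $p$ is the root itself. For $r=2$ we have $p=z_1z_2/(z_1+z_2)$ and $q=1/(z_1+z_2)$. With $W=I$ and $r\le2$, (3.10) reproduces the parameters of [4], apart from an exponent $1/5$ missing on $K_J$ in its two-sided $J$ subdomain Robin formula.

## 4. Strip decompositions

Let $\Omega$ now be a cylinder cut into $J\ge2$ strips of widths $L_1,\dots,L_J$. Let $k_{\min}>0$ be the lowest frequency of the cross section, and take $\kappa=k_{\min}$. All operators split into matrices of size $J-1$, one for each frequency $k$. With $\lambda=\sqrt{k^2+\sigma}$, the matrix $S(k)$ is symmetric and tridiagonal, with
$$S(k)_{\ell\ell}=\lambda(\coth\lambda L_\ell+\coth\lambda L_{\ell+1}),\qquad S(k)_{\ell,\ell+1}=-\lambda/\sinh\lambda L_{\ell+1}.$$

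In Subsection 4.3 we will allow *complex symbols*. These have complex coefficients, with $b\ne0$ and $\operatorname{Re}P>0$ on $[0,\infty)$. For strips, the real part of $\Lambda_i(0)$ is coercive. So well-posedness and (3.1) hold for complex symbols with the same proofs. Any roots with positive real part define such a symbol through (3.4), since then $|\hat F(k)|<1$ for $k>0$.

We record two estimates. The formulas for $G_i$ and the bound $\|B_i(k)\|\le C/k$ give
$$\|M(k)-\hat M(k)\|\le\frac Ck\max_{i,\ell}\frac1{|P_{i,\ell}(k^2)+k|}+C\delta .\tag{4.1}$$
Suppose now that all roots have positive real part and modulus at least $c/\gamma$. By (3.3),
$$|P(k^2)+k|^{-1}=\frac{|1-\hat F(k)|}{2k}\le\sum_j\frac1{|z_j+k|}\le C\gamma .$$
For bounded $k$ we have $k/P(k^2)=\tanh\sum_j\operatorname{artanh}(k/z_j)=k/P(0)+O(\gamma^3)$. Inserting this into the definition of $F_i$ gives, with $w=\operatorname{diag}(w_\ell)$,
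$$M(k)=I-wS(k)+O(\gamma^2)\qquad\text{for bounded }k .\tag{4.2}$$
For equal widths the constants in (4.1) and (4.2) do not depend on $J$. Indeed, $\Lambda_i(t)$ is block diagonal, with blocks of size at most two that do not depend on $J$.

**Lemma 4.1.** *Let $\mathcal K>0$ and $W_\ell\in\mathbb D\setminus\{0\}$, and use the roots (3.9)–(3.10). There is $R$ such that, for small $\delta$,*
$$\|M(k)\|\le1-2\gamma+C\gamma^2\quad(k\ge R),\qquad M(k)=I-\frac\gamma{\mathcal K}WS(k)+O(\gamma^2)\quad(k\le R).$$

*Proof.* The second formula is (4.2). For the first, note that $\operatorname{Re}(1/W_\ell)\ge1$, so $\operatorname{Re}z_m\ge\mathcal K/(2\mu)$. Put $k_1:=\mu^{-1/2}\max_\ell|z_m|$.

For $k\ge k_1$, (3.5) gives $\psi_{z_m}(k)\ge2(1-\mu)\operatorname{Re}z_m/k$. As in (3.11) we obtain $\Psi(k)\ge4\mu(1-\mu)$, while the error in (4.1) is $O(\gamma^3)$.

For $R\le k\le k_1$, (3.5) gives $\psi_{z_m}(k)\ge c\min(R\gamma,\gamma^{1/2})$, while the error in (4.1) is at most $C\gamma/R+C\delta$. It suffices to take $R$ large. ∎

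### 4.1. Closed form and scalability for equal strips

Let all widths equal $L$. Then $S(k)$ is normal, with eigenvalues
$$2\lambda\,\frac{\cosh\lambda L-\cos(l\pi/J)}{\sinh\lambda L},\qquad l=1,\dots,J-1 .\tag{4.3}$$
For complex $\sigma$ it is not obvious that their real parts are smallest at $k_{\min}$.

**Lemma 4.2.** *For $\vartheta\in[-1,1]$, the real part of $\lambda(\cosh\lambda L-\vartheta)/\sinh\lambda L$ is nondecreasing in $k\ge0$.*

*Proof.* The function is affine in $\vartheta$, so it suffices to treat $\vartheta=\pm1$. With $v=\lambda L$, its derivative with respect to $\lambda^2$ is then
$$\frac L{2v}\,\frac{\sinh v\pm v}{\cosh v\pm1}.$$
This is holomorphic for $\operatorname{Re}\lambda^2\ge0$ and tends to zero at infinity. By the minimum principle and conjugation symmetry, it suffices to show that its real part is nonnegative for $v=(1+\mathrm i)x$, $x>0$. There the real part has the sign of
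$$\begin{aligned}&\tfrac12(\sinh2x+\sin2x)+2x\pm(\sinh x\cos x+\cosh x\sin x+2x\cosh x\cos x)\\&\qquad=2x+2\sum_{j\ge0}4^j\big(4^j\pm(-1)^j(4j+2)\big)\frac{x^{4j+1}}{(4j+1)!}.\end{aligned}$$
The coefficients with $j\ge2$ are positive. For the lower sign, the terms of degree one cancel and the coefficient with $j=1$ is positive. For the upper sign, the series begins with $x(8-\frac2{15}x^4+\frac{13}{5670}x^8)$. This is positive, because the quadratic in $x^4$ has negative discriminant. ∎

**Theorem 4.3 ($J$ Equal Strips, Uniformly in $J$).** *Let $\lambda_1:=\sqrt{k_{\min}^2+\sigma}$. The constant $K$ for $J$ strips of width $L$ is*
$$K_J=\operatorname{Re}\big(\lambda_1\coth\lambda_1L\big)-\cos\frac\pi J\,\Big|\operatorname{Re}\frac{\lambda_1}{\sinh\lambda_1L}\Big| .\tag{4.4}$$
*Fix $L$, $\sigma$, $r$, $\nu$ and the cross section, and let $\gamma$ be given by (3.9) with $\mathcal K=K_J$. The infimum of $\rho(T)$ over common real conditions is $1-\gamma(1+o(1))$ as $\delta\to0$, uniformly in $J\ge2$. The roots (3.10) with $W=I$ give*
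$$\|T^n\|\le C(1-\gamma+C\gamma^2)^n$$
*for $\delta\le\delta_0$, with $C$ and $\delta_0$ independent of $J$.*

*Proof.* Formula (4.4) follows from (4.3) and Lemma 4.2. The numbers $K_J$ lie in a compact subset of $(0,\infty)$, because $\lambda_1\tanh(\lambda_1L/2)$ and $\lambda_1\coth(\lambda_1L/2)$ have positive real parts by Green's formula. So the constants in Lemma 4.1 are uniform in $J$. Since $S(k)$ is normal, that lemma gives $\|M\|\le1-2\gamma+C\gamma^2$, and the upper bound follows.

For the lower bound, suppose that $\rho(T)\le1-\xi^2\gamma$ with $\xi>1$, along a sequence $\delta\to0$ with $J=J(\delta)$. The proof of Lemma 3.1 gives $\|M-\hat M\|_{\mathfrak S_q}\le C_q(J-1)^{1/q}$. Each value of $\hat M$ is repeated $J-1$ times. These factors cancel in Lemma 3.2, so Lemma 3.3 and (3.13) hold uniformly in $J$.

Along a subsequence, the scalar $w/\gamma$ converges, and (4.2) applies at $k_{\min}$. If $w/\gamma\to0$, then $M(k_{\min})=I+o(\gamma)$, a contradiction. Otherwise
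$$\frac{I-M(k_{\min})}w=2\lambda_1\coth(\lambda_1L)\,I-\frac{\lambda_1}{\sinh\lambda_1L}\,(H_J+X),$$
where $H_J=\operatorname{tridiag}(1,0,1)$ and $\|X\|\to0$.

We claim that $H_J+X$ has eigenvalues within $o(1)$ of both numbers $\pm2\cos(\pi/J)$. For bounded $J$ this follows from continuity of the eigenvalues. If $J\to\infty$, apply Lemma 3.2 to $2I\pm(H_J+X)$, with $q=2$ and $j=\lceil\theta J\rceil$. It gives
$$\rho\big(2I\pm(H_J+X)\big)\ge2+2\cos(j\pi/J)-C\theta^{-1/2}\|X\| .$$
The spectrum of $H_J+X$ lies within $\|X\|$ of $[-2,2]$, and $\theta>0$ is arbitrary. This proves the claim.

Hence $\rho(M)\ge1-2wK_J(1+o(1))$. By (3.13) this exceeds $1-2\gamma$, a contradiction. ∎

The optimized methods of every order are thus weakly scalable, and the limits $\delta\to0$ and $J\to\infty$ may be taken in any order.

The constant given in [4] is (4.4) without the absolute value. The two agree if $\operatorname{Re}(\lambda_1/\sinh\lambda_1L)\ge0$. For $J\ge3$ they differ when this quantity is negative, for example when $\operatorname{Im}\lambda_1L=-\pi$. The slowest eigenvector is then the most oscillatory one, $l=J-1$.

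### 4.2. Parameters that depend on the interface

For $\varepsilon=0$, Lemma 2.2 and Theorem 3.7 show that common conditions are asymptotically optimal, as predicted in [3, 4]. For $\varepsilon\ne0$ this can fail, even for equal strips.

**Proposition 4.4.** *Cut the unit square into $J$ equal strips, and let $\eta=1$ and $\varepsilon=J$. For large $J$ we have $K\le C/J$ and $\widehat K\ge c$.*

*Proof.* Put $h=L=1/J$ and $v^2=h^2(k^2+1)-\mathrm ih$. Then
$$hS(k)=\alpha I+\beta\Delta_J,\qquad\alpha=2v\tanh\frac v2,\qquad\beta=\frac v{\sinh v},\qquad\Delta_J=2I-H_J .$$
For small $v$ we have $\alpha=v^2+O(v^4)$ and $\beta=1+O(v^2)$. At $k=\pi$, both $\operatorname{Re}\alpha$ and the smallest eigenvalue of $\Delta_J$ are $O(h^2)$. Hence $K=O(h)$.

Now let $\chi_\ell=\cos(\ell\sqrt h)$ and $W=(2+\chi)^{-1}$. If $K(W)\ge c$ fails, then along a sequence $J\to\infty$ there are $k$, $\zeta$ and unit vectors $\varphi$ with
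$$(\alpha+\beta\Delta_J)\varphi=\zeta(2+\chi)\varphi,\qquad\operatorname{Re}\zeta=o(h).\tag{4.5}$$
Extend $\varphi$ by zero, and let $\nabla\varphi$ be its difference sequence, so that $\|\nabla\varphi\|^2=(\Delta_J\varphi,\varphi)\le4$.

Testing (4.5) with $\varphi$ gives $\operatorname{Re}(\alpha+\beta\|\nabla\varphi\|^2)=o(h)$. By Lemma 4.2 with $\vartheta=1-\|\nabla\varphi\|^2/2$, the left-hand side does not increase when $h^2k^2$ is replaced by $\min(h^2k^2,h)$. The expansions of $\alpha$ and $\beta$ then show that $h^2k^2=o(h)$ and $\|\nabla\varphi\|^2=o(h)$. Consequently $\alpha=-\mathrm ih+o(h)$, $\beta=O(1)$, and
$$|(\Delta_J\varphi,\chi\varphi)|\le\|\nabla\varphi\|\big(\|\nabla\varphi\|+\sqrt h\big)=o(h).$$

For $\omega=\sqrt h$ and $\omega=2\sqrt h$, summation by parts gives
$$\Big|\sum_\ell e^{\mathrm i\omega\ell}|\varphi_\ell|^2\Big|\le\frac{2\|\nabla\varphi\|}{|1-e^{\mathrm i\omega}|}=o(1).$$
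So $(\chi\varphi,\varphi)\to0$ and $(\chi^2\varphi,\varphi)\to\frac12$. Testing (4.5) with $\varphi$ and with $\chi\varphi$ now yields
$$-\mathrm ih+o(h)=\zeta\,(2+o(1)),\qquad o(h)=\zeta\,\big(\tfrac12+o(1)\big).$$
These two relations are incompatible. ∎

By Theorem 3.7, for each such $J$ the interface dependent conditions improve $1-\rho$, as $\delta\to0$, by a factor of at least $cJ^{1/(2m+1)}$.

### 4.3. Complex parameters

For weights with entries in $\mathbb D\setminus\{0\}$, define $K(W)$ as in (2.2). Let $K_{\mathbb C}$ be its supremum over scalar weights, and $\widehat K_{\mathbb C}$ its supremum over all such weights. Both are finite, since $K(W)\le\|S(k_{\min})\|/2$.

**Theorem 4.5 (Optimization with Complex Parameters).** *For a fixed strip decomposition with arbitrary widths, the infimum of $\rho(T)$ over the complex $\nu$-sided conditions of order $r$ is $1-\gamma(1+o(1))$. Here $\gamma$ is given by (3.9), with $\mathcal K=K_{\mathbb C}$ for common conditions and $\mathcal K=\widehat K_{\mathbb C}$ for arbitrary ones. If $\varepsilon\ne0$, then $K_{\mathbb C}>K$.*

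*Proof.* For the upper bound, take any admissible $W$ with $K(W)>0$, and use (3.10) with $K(W)$ in place of $\mathcal K$. Lemma 4.1 gives $\rho(M)\le1-2\gamma+o(\gamma)$ for the corresponding $\gamma$. Then let $K(W)$ approach the supremum.

For the lower bound, suppose that $\rho(T)\le1-\xi^2\gamma$ with $\xi>1$. The matrix $\hat M(k)$ is diagonal and of fixed size. By (4.1) and Gershgorin's theorem, in the form that counts the eigenvalues in each connected union of discs,
$$\|\hat M(k)\|\le\rho(M)+C(k^{-2}+\delta).$$
This replaces Lemma 3.2 in the proof of Lemma 3.3, and (3.12) follows.

By Lemma 3.4, all roots have positive real part and modulus at least $c/\gamma$. Moreover, along a subsequence, $w/\gamma\to\xi^{-2m}W/\mathcal K$ with $W_\ell\in\mathbb D$, and $W$ is scalar for common conditions. By (4.2),
$$\big(I-M(k)\big)/\gamma\to\xi^{-2m}WS(k)/\mathcal K\qquad\text{for each }k .$$
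If some $W_\ell=0$, the limit has the eigenvalue zero. Otherwise, for some $k$, it has an eigenvalue with real part at most $2\xi^{-2m}$. In both cases $\rho(M)>1-2\gamma$ for small $\delta$, a contradiction.

Finally, let $\varepsilon>0$, the other sign being symmetric. By Green's formula, every eigenvalue $\zeta$ of $S$ has $\operatorname{Im}\zeta<0$. For $W=e^{\mathrm i\theta}\cos\theta\in\mathbb D$,
$$\operatorname{Re}(W\zeta)=\operatorname{Re}\zeta\,\cos^2\theta+|\operatorname{Im}\zeta|\sin\theta\cos\theta .$$
Only finitely many eigenvalues have $\operatorname{Re}\zeta\le2K+1$. So $K(W)>K$ for small $\theta>0$. ∎

## 5. Conclusions

We have determined, to leading order in the overlap, the best convergence factor of overlapping Schwarz methods with transmission conditions of any order, together with parameters that attain it. The exponent depends only on the order and on whether the conditions are one-sided or two-sided. The number, sizes and shapes of the subdomains enter through a single Steklov constant. For strips, this confirms the convergence rates of [3, 4], with a corrected constant, and extends them to unequal widths and complex parameters. For equal strips the result is uniform in the number of subdomains.

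Several questions remain open. Our proofs do not cover cross points, corners, or interfaces that meet the boundary obliquely, since Lemma 2.1 is not available there. For complex parameters we have treated strips only, because Lemma 3.2 requires a self-adjoint comparison operator. The results concern the continuous method, and we have not quantified the $o(1)$ term in Theorem 3.7.
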